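# Optimal Signal-Aware Latent Spaces for Anomaly Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Signal-aware latent spaces make weakly supervised anomaly detection feasible for high-dimensional collider events, but the contrastive encoders now in use come with no bound on the sensitivity they discard. We construct an encoder that has such a bound. It stores $m$ supervised classifier scores in one Gaussian coordinate, and keeps a fraction $\sqrt{2/(1+\sqrt m)}$ of the significance improvement of each classifier on every signal, seen or unseen. For the 21 benchmark signals of Li, Nachman, and Noll, six coordinates guarantee 81%. We also determine the best guarantee that any encoder can offer. With $K$ signals and $\kappa$ nats of information per event, it is asymptotically $[8\kappa/(K\ln(K/\kappa))]^{1/4}$, and a variant of the construction attains it, including the constant. The regularized contrastive loss has no comparable guarantee: for some signals with arbitrarily large significance improvement, all of its minimizers erase the signal. The results are analytic, and no simulation is reported.

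## I. Introduction

Weakly supervised searches train a classifier to separate data from a background template [1]. In CATHODE [2], the template comes from a density estimate, which works best with few features. High-dimensional events are therefore compressed first, and whatever the compression discards is lost to the search.

Li, Nachman, and Noll [3] made this step signal-aware. Extending background-only embeddings [4] and an earlier diphoton study [5], they trained a six-dimensional encoder on backgrounds and a library of signals. Their loss is a supervised contrastive loss with a Kullback–Leibler (KL) penalty. In simulation, it improved the significance improvement characteristic (SIC) by about 40% and generalized to held-out signals. This encoder is now part of a complete Higgs-plus-anomaly analysis [6], and related contrastive methods address interpretation [7] and systematic uncertainties [8]. These studies evaluate the encoder on benchmarks. To our knowledge, neither a guarantee on the retained SIC nor the best possible guarantee is known.

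This work supplies both, through three results.

1. An explicit encoder keeps a guaranteed fraction of the supervised SIC in the three signal-aware settings of Ref. [3]: in dataset, interpolation, and extrapolation (Theorem 1 and its corollaries).
2. A version with finite information is asymptotically optimal among all encoders with the same budget (Theorem 2).
3. The contrastive loss of Refs. [3, 6] can retain an arbitrarily small fraction, so the worst-case improvement over it is unbounded (Theorem 3).

Several ingredients have precedents. The encoder samples an index in proportion to a squared entry, as in Ref. [9], and resembles unbiased vector sparsification [10]. Its new feature is that the decoded score need only be *at least* the true score on average. This suffices because signal yields are nonnegative, and it turns a square-root loss into a fourth-root loss. The converse follows the approach of lower bounds for inference under communication constraints [11, 12]. Compression for hypothesis tests has been studied for other divergences [13, 14]. Theorem 3 is a contrastive analogue of the learnability threshold of the information bottleneck [15].

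Section II defines the setting, Sec. III gives the encoder, and Sec. IV states its guarantees. Section V concludes, and two appendices contain the longer proofs.

## II. Dataset

An event has features $x$ in a space of any dimension. The background has distribution $b$. A signal has distribution $s$ and likelihood ratio $r=ds/db$, with $\mathbb E_b r^2<\infty$. The training library consists of $K$ signals $s_1,\dots,s_K$ with ratios $r_1,\dots,r_K$.

Summing an event weight $f\ge0$ over the data, in place of counting events, multiplies $S/\sqrt B$ by

$$
\mathrm{SIC}(f;s)=\frac{\mathbb E_s f}{\sqrt{\mathbb E_b f^2}} . \tag{1}
$$

For a cut, this is the usual $\varepsilon_S/\sqrt{\varepsilon_B}$. Calibrated bump hunts with general weights are developed in Ref. [16].

An encoder draws a latent vector $z$ from a distribution $q(\cdot|x)$. Since $\mathbb E_s f(z)=\mathbb E_b[r f(z)]$, the Cauchy–Schwarz inequality gives the best SIC before and after encoding:

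$$
\mathcal S_x(s)=\sqrt{\mathbb E_b r^2},\qquad
\mathcal S_z(s)=\sqrt{\mathbb E_b\big(\mathbb E_b[r|z]\big)^2}. \tag{2}
$$

The *retained fraction* is $\rho(s)=\mathcal S_z(s)/\mathcal S_x(s)\le1$. It compares the latent space with an ideal, fully supervised search on the complete event.

Dimension alone does not limit an encoder, because one real number of unlimited precision can store many. We therefore state optimality in terms of the mutual information $I_b(x;z)$ on background events. For any fixed prior $Q$,

$$
I_b(x;z)\le \mathbb E_b\,\mathrm{KL}\big(q(\cdot|x)\,\|\,Q\big). \tag{3}
$$

The right-hand side is the KL penalty of Ref. [3], evaluated on background events.

## III. Strategy

### A. Embedding

First train a supervised classifier for each library signal, for example as $K$ heads of one network. Convert each output into a nonnegative score $v_k(x)$, normalized so that

$$
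\mathbb E_b v_k^2=1 .
$$

Then $\mathrm{SIC}(v_k;s)=\mathbb E_s v_k$ for every signal $s$. The ideal score is $v_k=r_k/\mathcal S_x(s_k)$. Imperfect classifiers and simple cuts are also allowed.

Divide the scores into $d$ groups of size $m=\lceil K/d\rceil$, repeating scores if needed to fill the groups. For each group, record a norm $\nu$ and a random index $J$:

$$
\nu=\Big(\sum_{j=1}^m v_j^2\Big)^{1/2},\qquad
\Pr(J=j\,|\,x)=\frac{v_j^2}{\nu^2}. \tag{4}
$$

If $\nu=0$, take $J=1$. The norm says how signal-like the event is, and the index names a signal that it resembles.

The pair fits in one coordinate. Let $w=J+\nu/(1+\nu)$, let $F$ be its background distribution function, and let $U$ be an independent uniform variable on $(0,1)$. With $\Phi$ the normal distribution function, set

$$
z=\Phi^{-1}\big(F(w^-)+U\,[F(w)-F(w^-)]\big).
$$

The argument of $\Phi^{-1}$ is the distributional transform of $w$. It is uniform under the background and determines $w$ almost surely [17]. Each latent coordinate is therefore exactly standard normal under $b$. Its axis splits into at most $m$ intervals, one per index, and $\nu$ is nondecreasing along each interval.

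### B. CATHODE

The second stage of Ref. [3] can be applied unchanged to these $d$ coordinates. An ideal weakly supervised classifier learns the latent likelihood ratio $\mathbb E_b[r|z]$, up to a known form of reparametrization, and this weight attains $\mathcal S_z$.

The guarantees below do not need that ideal classifier. They are achieved by the explicit weights

$$
f_c=\nu\left(\frac1{\sqrt m}+\frac{c_J}{\|c\|_2}\right), \tag{5}
$$

where $c\neq0$ is a vector of $m$ nonnegative numbers. Each weight depends on one coordinate, so it requires only a one-dimensional background template. The $K$ choices in which $c$ is a unit basis vector $e_k$ can be fixed before any data are seen, at a trials factor of at most $K$.

## IV. Results

We first give the main inequality and the optimality theorem, then discuss sculpting, and finally treat the three training configurations.

### A. Latent Space

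**Theorem 1.** *For any normalized nonnegative scores, any signal $s$, and any nonzero $c\ge0$,*

$$
\mathcal S_z(s)^2\ \ge\ \mathrm{SIC}(f_c;s)^2\ \ge\ \frac{2\,(\mathbb E_s R_c)^2}{\sqrt m\,\|c\|_2+\|c\|_1},
\qquad R_c=\Big(\sum_j c_jv_j^2\Big)^{1/2}. \tag{6}
$$

*Proof.* Average over $J$ and apply the inequality of arithmetic and geometric means. For $\nu>0$,

$$
\mathbb E[f_c|x]=\frac{\nu}{\sqrt m}+\frac{R_c^2}{\nu\,\|c\|_2}\ \ge\ \frac{2R_c}{(\sqrt m\,\|c\|_2)^{1/2}} .
$$

For $\nu=0$, both $f_c$ and $R_c$ vanish. The bound holds event by event, so it can be averaged over any signal.

Equation (4) also gives $\mathbb E_b[\nu^2\,\mathbf 1\{J=j\}]=\mathbb E_b v_j^2=1$ for every $j$. Hence

$$
\mathbb E_b f_c^2=\sum_{j=1}^m\left(\frac1{\sqrt m}+\frac{c_j}{\|c\|_2}\right)^2=2+\frac{2\|c\|_1}{\sqrt m\,\|c\|_2}.
$$

Substituting both results into Eq. (1) proves the claim. ∎

The proof uses only $m$ second moments of the background. If the true background has $\mathbb E v_j^2\le\Gamma$ for all $j$, Eq. (6) holds with its right-hand side divided by $\Gamma$, whatever else is mismodeled.

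To compare with all other encoders, define the best guarantee available for $K$ signals and $\kappa$ nats:

$$
\rho_*(K,\kappa)=\inf_{b,\,s_1,\dots,s_K}\ \ \sup_{q:\ I_b(x;z)\le\kappa}\ \ \min_k\ \rho(s_k).
$$

The encoder may know the background and the signals exactly, and may have any dimension or architecture.

**Theorem 2.** *If $K/\kappa\to\infty$ and $\kappa/\ln K\to\infty$, then*

$$
\rho_*(K,\kappa)=(1+o(1))\left[\frac{8\kappa}{K\ln(K/\kappa)}\right]^{1/4}. \tag{7}
$$

*More precisely, the following statements hold at finite size.*

*(a) For every integer $m\ge1$ and every $\eta>0$, there is an explicit encoder with $\lceil K/m\rceil$ coordinates such that*

$$
\mathbb E_b\,\mathrm{KL}\big(q(\cdot|x)\,\|\,\mathcal N(0,\mathbb 1)\big)\le\Big\lceil\frac Km\Big\rceil\Big[\tfrac12\ln m+\ln(1+1/\eta)+4\Big] \tag{8}
$$

*and, for every signal $s$,*

$$
\mathcal S_z(s)^2\ge\frac{2\max_k\mathrm{SIC}(v_k;s)^2}{(1+\eta)^2(1+\sqrt m)} . \tag{9}
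$$

*(b) For every $K$ and every $\varepsilon\in(0,1/e)$, there is a library on which every encoder with $I_b(x;z)\le\kappa$ satisfies*

$$
\frac1K\sum_k\rho(s_k)^2\le\varepsilon+\frac{\kappa}{K\varepsilon\ln(1/(e\varepsilon))}. \tag{10}
$$

The proof is in Appendix A. The encoder in (a) rounds $\nu$ upward and sometimes withholds $J$. By Eqs. (3) and (8), the law (7) holds whether the budget is placed on the mutual information or on the background KL penalty. Part (b) applies in particular to the sampled latent vectors of Refs. [3, 6].

### B. Sculpting Check

The encoder uses only $x$ and independent random numbers. By the data processing inequality, the total variation distance between sideband and signal-region backgrounds is no larger in $z$ than in $x$. If $x$ is independent of $m_{\gamma\gamma}$ for the continuum, then so is $z$, and no fixed cut or weight on $z$ changes the expected continuum mass shape.

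This argument does not cover errors in a fitted density model. The resonant Higgs background must also be included in the template, as in Ref. [6].

### C. Sensitivity

#### 1. In Dataset

Setting $c=e_k$ in Theorem 1 gives $R_c=v_k$, and hence the following.

**Corollary 1.** *With ideal scores, every library signal satisfies*

$$
\rho(s_k)\ge\sqrt{\frac{2}{1+\sqrt m}} . \tag{11}
$$

*With imperfect scores, the same fraction of $\mathrm{SIC}(v_k;s_k)$ is retained.*

The index is essential. The norm alone guarantees only $m^{-1/2}$, and it does no better for $m$ signals that fill disjoint regions of equal background efficiency.

We now compare with the loss of Refs. [3, 6]. A batch contains $N$ events in random order, with $n\ge2$ events for each of at least two labels. Let $P(i)$ be the set of other events with the same label as event $i$. Let $h$ be the unit-normalized projection head [18] and $\tau$ the temperature. The loss is

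$$
\mathcal L=\frac1N\sum_i\Big[L_i+\lambda\,\mathrm{KL}\big(q(\cdot|x_i)\,\|\,Q\big)\Big],\qquad
L_i=\frac{-1}{n-1}\sum_{p\in P(i)}\ln\frac{e^{h(z_i)\cdot h(z_p)/\tau}}{\sum_{a\ne i}e^{h(z_i)\cdot h(z_a)/\tau}} . \tag{12}
$$

Both terms are averaged over the batch here. Another normalization only rescales $\lambda$. We assume that the model can represent the trivial solution, in which $q(\cdot|x)=Q$ and $h$ is constant.

**Theorem 3.** *Suppose that each label $y$ has event distribution $(1-\delta)b+\delta g_y$, where the $g_y$ are arbitrary distributions and*

$$
\delta<\lambda\,\frac{n-1}{N-1}.
$$

*Then every minimizer of $\mathbb E\mathcal L$ has $q(\cdot|x)=Q$ almost surely. Consequently $\mathcal S_z(s)=1$ for every signal.*

The proof is in Appendix B. As an example, take a background label and one signal label. Let the signal put a fraction $\delta$ of its events in a channel $A$ with $b(A)=\varepsilon$, and let it otherwise look like background:

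$$
s=(1-\delta)b+\delta\,b(\cdot|A),\qquad \mathcal S_x(s)^2=1+\delta^2(1/\varepsilon-1).
$$

The values $\lambda=0.1$ and $N=8192$ of Ref. [3], inserted in Eq. (12), cover $\delta=0.04$. For $\varepsilon=10^{-5}$, the available SIC is then about 12.7. The contrastive optimum gives an SIC of 1, while the encoder of Eq. (4) keeps the full value. The ratio between them diverges as $\varepsilon\to0$.

Theorem 3 concerns libraries of this form. It does not say that collapse occurs for the samples of Ref. [3]. It shows that no bound like Eq. (11) can hold for that loss.

#### 2. Interpolation

The guarantee extends to mixtures of library signals. These describe changes of branching fractions, and linear morphing between mass points.

**Corollary 2.** *With ideal scores, any mixture $s$ of $\ell$ signals from one group satisfies*

$$
\rho(s)\ge\sqrt{\frac{2}{\sqrt m+\sqrt\ell}}\ \ge\ m^{-1/4}. \tag{13}
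$$

*Proof.* Write $r=\sum_j a_jv_j$, where $\ell$ of the coefficients are positive and the rest vanish. Choose $c_j=a_j^{2/3}$. Summing over the positive coefficients,

$$
\sum_j a_j^2/c_j=\sum_j a_j\sqrt{c_j}=\|c\|_2^2 .
$$

The Cauchy–Schwarz inequality gives $r\le\|c\|_2R_c$, so

$$
\mathbb E_sR_c=\mathbb E_b[rR_c]\ge \mathcal S_x(s)^2/\|c\|_2 .
$$

Since $R_c\ge\sqrt{c_j}\,v_j$ for each $j$, we also have

$$
\mathbb E_sR_c=\sum_j a_j\,\mathbb E_b[v_jR_c]\ge\sum_j a_j\sqrt{c_j}=\|c\|_2^2 .
$$

Multiplying the two bounds gives $(\mathbb E_sR_c)^2\ge\mathcal S_x(s)^2\|c\|_2$. Insert this in Eq. (6) and use $\|c\|_1\le\sqrt\ell\,\|c\|_2$. ∎

An intermediate mass point is only approximately a mixture. Suppose that its ratio lies within $\Delta\,\mathcal S_x(s)$ of the ratio of a mixture in the $L^2(b)$ norm, and let $\rho_0$ be the bound (13) for that mixture. Conditional expectation is a contraction, so the triangle inequality gives $\rho(s)\ge(1-\Delta)\rho_0-\Delta$.

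#### 3. Extrapolation

Now let $s$ be any signal, with no assumed relation to the library. Let $\mu_j=\mathrm{SIC}(v_j;s)$ be the sensitivity that classifier $j$ has to it on the uncompressed event.

**Corollary 3.** *For every group and any normalized nonnegative scores,*

$$
\mathcal S_z(s)\ \ge\ \max\left\{\sqrt{\frac2{1+\sqrt m}}\ \max_j\mu_j,\ \ \Big(\frac1m\sum_j\mu_j^4\Big)^{1/4}\right\}. \tag{14}
$$

*Proof.* The first bound is Eq. (6) with $c=e_j$. For the second, assume $\mu\neq0$ and choose $c_j=\mu_j^2$. Since $R_c$ is convex in $v$, Jensen's inequality gives $(\mathbb E_sR_c)^2\ge\sum_jc_j\mu_j^2=\|c\|_2^2$. Using $\|c\|_1\le\sqrt m\,\|c\|_2$ in Eq. (6) yields $\mathcal S_z(s)^2\ge\|c\|_2/\sqrt m$. ∎

If any library classifier is sensitive to an unseen signal, the latent space is sensitive to it too. If all classifiers in a group are equally sensitive, the latent space at least matches them.

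Some dependence on the library is unavoidable. Fix $\kappa$ and $\varepsilon$ in Eq. (10), let $K$ grow, and regard those signals as unseen. Every encoder within the budget then has $\rho^2\le\varepsilon+o(1)$ for one of them, and $\varepsilon$ can be arbitrarily small.

#### 4. Summary

Table I evaluates the bounds for the library of Ref. [3]. It contains 21 signals when mass points and the two flavor-changing processes are counted separately. Its eight models have 4, 4, 3, 3, 3, 2, 1, and 1 members, so they fit into six groups of at most four without splitting any model.

**Table I.** Guaranteed retained fractions for $K=21$, rounded down. The entries are values of the proved bounds, not measurements. The third column also applies to unseen signals, relative to the best library classifier.

| Dimension $d$ | Group size $m$ | Library signal | Mixture of two in a group | Any mixture in a group | Norm alone, library signal |
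|---|---|---|---|---|---|
| 1 | 21 | 0.59 | 0.57 | 0.46 | 0.21 |
| 2 | 11 | 0.68 | 0.65 | 0.54 | 0.30 |
| 3 | 7 | 0.74 | 0.70 | 0.61 | 0.37 |
| 6 | 4 | **0.81** | 0.76 | 0.70 | 0.50 |

The construction can also be added to an existing encoder, since extra coordinates never reduce $\mathcal S_z$. Appending one coordinate to the latent space of Ref. [3] preserves its $\mathcal S_z$ for every signal and adds all the guarantees in the first row.

## V. Conclusion

A norm and one sampled index per group of classifiers give a signal-aware latent space with Gaussian background marginals. It has proved sensitivity to library signals, to their mixtures within a group, and to any unseen signal that a library classifier can detect. The retained fraction falls only as the fourth root of the number of signals per coordinate. At fixed information per event, a variant of the encoder is asymptotically optimal, while the regularized contrastive loss can lose the signal entirely.

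The improvement established here is in guaranteed and worst-case sensitivity. We have not shown a larger measured SIC on the samples of Refs. [3, 6]. The bounds concern event weights, and a single cut may achieve less. They also use $S/\sqrt B$, which overstates the significance when few background events remain [16], and they do not include the cost of training a weakly supervised classifier on finite data. A comparison on the diphoton benchmarks is needed to quantify these effects.

## Appendix A: Latent Space Information Preservation

This appendix proves Theorem 2.

**The encoder of part (a).** Consider one group of $m$ scores, for which $\mathbb E_b\nu^2=m$. Round the norm upward:

$$
i=\max\Big\{1,\Big\lceil\frac{\nu}{\eta\sqrt m}\Big\rceil\Big\},\qquad \bar\nu=i\eta\sqrt m .
$$

Then $\nu\le\bar\nu\le\nu+\eta\sqrt m$, which implies

$$
\mathbb E_b\bar\nu^2\le(1+\eta)^2m,\qquad \mathbb E_b(i-1)\le1/\eta .
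$$

Put $t=1/(2m^{1/4})$ and $u_k=v_k/\bar\nu$, so that $\sum_ku_k^2\le1$. Draw $J=k$ with probability

$$
p_k=4t\,(u_k-t)_+\le u_k^2 .
$$

The inequality follows from $(u_k-2t)^2\ge0$. With the remaining probability $p_0$, set $J=0$. The encoder records the symbol $(i,J)$, independently for each group given $x$.

**Sensitivity.** Use the weight $f_k=\bar\nu\,[t+\mathbf 1\{J=k\}/(4t)]$. Its conditional moments satisfy

$$
\mathbb E[f_k|x]=\bar\nu\,[t+(u_k-t)_+]\ge v_k,
$$

$$
\mathbb E[f_k^2|x]=\bar\nu^2\Big[t^2+p_k\Big(\frac12+\frac1{16t^2}\Big)\Big]\le\frac{\bar\nu^2}{4\sqrt m}+v_k^2\Big(\frac12+\frac{\sqrt m}4\Big).
$$

Thus $\mathbb E_sf_k\ge\mathbb E_sv_k$ for every signal, and $\mathbb E_bf_k^2\le(1+\eta)^2(1+\sqrt m)/2$. This proves Eq. (9).

**Information cost.** Choose a product reference distribution for the symbol, with

$$
\pi(i)=\eta(1+\eta)^{-i},\qquad \pi(J=0)=\tfrac12,\qquad \pi(J=k)=\tfrac1{2m}.
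$$

The rounded norm costs

$$
\mathbb E_b[-\ln\pi(i)]\le\ln(1+1/\eta)+\frac{\ln(1+\eta)}{\eta}\le\ln(1+1/\eta)+1 .
$$

For the index, note that $\sqrt m\,p_k=(u_k/t-1)_+\le u_k/t$. Since $\ln a\le a/e$ for $a>0$,

$$
p_k\ln(\sqrt m\,p_k)\le\frac{(\sqrt m\,p_k)^2}{e\sqrt m}\le\frac{4u_k^2}{e}.
$$

Using also $p_0\ln p_0\le0$, the index costs

$$
p_0\ln(2p_0)+\sum_{k\ge1}p_k\ln(2mp_k)\le\ln2+\tfrac12\ln m+\frac4e .
$$

The constants add up to $1+\ln2+4/e<4$.

To obtain a real coordinate, assign the symbols to disjoint intervals whose standard normal probabilities are given by $\pi$. Draw $z$ from the normal distribution restricted to the interval of the recorded symbol. The symbol is recoverable from $z$, and the KL divergence from $\mathcal N(0,1)$ equals the cost just bounded. Summing over the groups proves Eq. (8).

**Part (b).** Let $x\in\{0,1\}^K$. Under $b$, let the bits be independent and equal to one with probability $\varepsilon$. Let $s_k$ be $b$ conditioned on $x_k=1$. Then $r_k=x_k/\varepsilon$ and $\mathcal S_x(s_k)^2=1/\varepsilon$.

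For any encoder, put $\beta_k=\Pr_b(x_k=1|z)$, which has mean $\varepsilon$. Equation (2) gives

$$
\rho(s_k)^2=\frac{\mathbb E_b\beta_k^2}{\varepsilon}=\varepsilon+\frac{\mathbb E_b(\beta_k-\varepsilon)^2}{\varepsilon}. \tag{A1}
$$

Let $D(\beta\|\varepsilon)$ be the KL divergence between two Bernoulli distributions. Because the bits are independent,

$$
\kappa\ge I_b(x;z)\ge\sum_kI_b(x_k;z)=\sum_k\mathbb E_bD(\beta_k\|\varepsilon). \tag{A2}
$$

The inequality $(1-\beta)\ln\frac{1-\beta}{1-\varepsilon}\ge\varepsilon-\beta$ and Taylor's formula give

$$
D(\beta\|\varepsilon)\ge\beta\ln\frac\beta\varepsilon-\beta+\varepsilon=(\beta-\varepsilon)^2\int_0^1\frac{(1-a)\,da}{\varepsilon+a(\beta-\varepsilon)} .
$$

The integral decreases with $\beta$. At $\beta=1$, it equals $[\ln(1/\varepsilon)-1+\varepsilon]/(1-\varepsilon)^2$, which is at least $\ln(1/(e\varepsilon))$. Therefore

$$
D(\beta\|\varepsilon)\ge(\beta-\varepsilon)^2\ln(1/(e\varepsilon)).
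$$

Combining this with Eqs. (A1) and (A2) proves Eq. (10).

**Matching the bounds.** Write $M=K/\kappa$. In Eq. (10), take $\varepsilon=\sqrt{2/(M\ln M)}$. Then $\ln(1/(e\varepsilon))=(\tfrac12+o(1))\ln M$, and the right-hand side is $(2+o(1))\varepsilon$. Hence

$$
\rho_*^4\le(1+o(1))\frac{8}{M\ln M}.
$$

For the other direction, fix $\xi>0$ and apply part (a) with ideal scores and

$$
m=\big\lceil\tfrac12(1+\xi)M\ln M\big\rceil,\qquad \eta=1/\ln m .
$$

The assumption $\kappa/\ln K\to\infty$ implies $K/m\to\infty$. The bound in Eq. (8) is therefore $(1+o(1))\kappa/(1+\xi)$, which is eventually below $\kappa$. Equation (9) gives

$$
\rho_*^4\ge(1+o(1))\frac4m=(1+o(1))\frac{8}{(1+\xi)M\ln M}.
$$

Letting $\xi\to0$ proves Eq. (7). ∎

## Appendix B: Collapse of the Contrastive Loss

This appendix proves Theorem 3. Let $D$ be the expected KL penalty per training event. We may assume that it is finite. For one event with a uniformly distributed label $y$, data processing and the analogue of Eq. (3) give

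$$
I(y;z)\le I(x;z)\le D .
$$

Fix a position $i$ in the batch, and write $\phi_a=h(z_i)\cdot h(z_a)/\tau$. Generate $x_i$ by tossing an independent coin: draw it from $b$ with probability $1-\delta$, and from $g_{y_i}$ otherwise. We bound $\mathbb EL_i$ conditionally on each outcome.

**The event is drawn from $b$.** Jensen's inequality gives

$$
L_i\ge\ln(N-1)+\frac1{N-1}\sum_{a\ne i}\phi_a-\frac1{n-1}\sum_{p\in P(i)}\phi_p .
$$

Here $z_i$ is independent of all labels and all other events. A random element of $P(i)$ has a uniformly distributed label, and so does a random position $a\ne i$. The two averages therefore have the same expectation, and $\mathbb EL_i\ge\ln(N-1)$.

**The event is drawn from $g_{y_i}$.** We use a version of the mutual information bound for contrastive losses [19]. The subset argument is a simple case of entropic independence [20].

Set $k=n-1$ and $N'=N-1$. Let $\omega_a=e^{\phi_a}/\sum_{a'\ne i}e^{\phi_{a'}}$. Maclaurin's inequality states that

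$$
\sum_{|T|=k}\ \prod_{a\in T}\omega_a\le\binom{N'}{k}N'^{-k},
$$

where $T$ runs over subsets of the other $N'$ positions. The numbers $N'^k\binom{N'}k^{-1}\prod_{a\in T}\omega_a$ thus sum to at most one.

Given $y_i$, the set $P(i)$ is a uniformly random $k$-subset, and $z_i$ is independent of the rest of the batch. Cross entropy is at least conditional entropy, so

$$
k\,\mathbb EL_i-k\ln N'+\ln\binom{N'}k\ \ge\ \ln\binom{N'}k-I\big(P(i);z_{-i}\,\big|\,y_i\big).
$$

The other latent vectors $z_{-i}$ are independent given their labels, and each depends only on its own label. Hence

$$
I\big(P(i);z_{-i}\,|\,y_i\big)\le\sum_{a\ne i}I(y_a;z_a\,|\,y_i)\le N'\,I(y;z)\le N'D .
$$

It follows that $\mathbb EL_i\ge\ln N'-N'D/k$.

**Combining the cases.** Averaging over the coin and adding the penalty gives

$$
\mathbb E\mathcal L\ge\ln(N-1)+\Big(\lambda-\delta\,\frac{N-1}{n-1}\Big)D .
$$

The coefficient of $D$ is positive by assumption, and the trivial solution has loss exactly $\ln(N-1)$. Every minimizer therefore has $D=0$, so $q(\cdot|x)=Q$ for almost every training event.

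The training distribution is at least $(1-\delta)b$, so the same holds $b$-almost surely. Then $\mathbb E_b[r|z]=1$ for every signal, and Eq. (2) gives $\mathcal S_z(s)=1$. ∎
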